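\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\P{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the first sign change of a random Tur\'an sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelo and Xu proved that, for the random completely multiplicative function $f$, all the sums $\sum_{n\le x}f(n)/n$ are positive outside an event of probability at most $10^{-45}$. We give a short proof, which applies one identity at the first sign change and then uses Hoeffding's inequality. It needs no numerical optimization and replaces $10^{-45}$ by $10^{-10^{10}}$. We also give a short proof of their bound for a single large $x$, in the stronger form $O(\exp(-x^{\beta}))$ due to Klurman and Mangerel.
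\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ be the Liouville function and put $T(x)=\sum_{n\le x}\lambda(n)/n$. Interest in the sign of $T$ goes back to Tur\'an \cite{turan}, who derived the Riemann hypothesis from the assumption that $T$ is never negative. Haselgrove \cite{Has} showed that this assumption is false. By a computation of Borwein, Ferguson and Mossinghoff \cite{BFM}, the first negative value occurs at
\[
N_0=72{,}185{,}376{,}951{,}205.
\]

Angelo and Xu \cite{AX} introduced a random version of the question. Let the values $f(p)$ at primes be independent and uniform on $\{1,-1\}$, extend $f$ completely multiplicatively, and write
\[
S(x)=\sum_{n\le x}\frac{f(n)}{n}.
\]
Their main theorem \cite[Theorem 1.1]{AX} says that $S$ stays positive forever with probability at least $1-10^{-45}$. We give a simpler proof, which also yields a stronger bound.

\begin{theorem}\label{thm: all}
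Let $f$ be the random completely multiplicative function. Then
\[
\P\big(S(x)>0\text{ for every }x\ge1\big)\ge 1-10^{-10^{10}}.
\]
\end{theorem}

\begin{remark}
As noted in \cite{AX}, positivity fails when $f(p)=-1$ for all $p\le N_0$. This has probability $2^{-\pi(N_0)}$, and $\pi(N_0)<3\cdot10^{12}$. So the exponent $10^{10}$ cannot be replaced by $10^{12}$.
\end{remark}

For a single large $x$, Angelo and Xu \cite[Theorem 1.2]{AX} bounded the exceptional probability by $O(\exp(-\exp(\frac{\log x}{C\log\log x})))$. This was improved by Kerr and Klurman \cite{KK}, by Kucheriaviy \cite{Kuch}, and then by Klurman and Mangerel \cite{KM}, who obtained the following bound from a Hal\'asz-type asymptotic formula. We prove it directly from the prime number theorem.

\begin{theorem}\label{thm: single}
Let $f$ be the random completely multiplicative function. There is a constant $\beta>0$ such that $\P(S(x)\le0)\le\exp(-x^{\beta})$ for all large $x$.
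\end{theorem}

The method of \cite{AX} compares $S(x)$ with an Euler product. It uses high moments of the product and of the tail, a maximal inequality, and a computer-assisted choice of five parameters. We start instead from the identity
\begin{equation}\label{eqn: log}
\sum_{n\le x}\frac{f(n)\log n}{n}=\sum_{d\le x}\frac{f(d)\Lambda(d)}{d}\,S\Big(\frac xd\Big),
\end{equation}
which follows from $\log n=\sum_{d\mid n}\Lambda(d)$. The only random variables we then have to estimate are weighted sums of independent signs.

Several ingredients are borrowed. Proposition~\ref{prop: small} and its proof are from \cite{AX}. The identity \eqref{eqn: key} below is a variant of one in Stephens' method for bounding $L(1,\chi)$ from above \cite{Ste}; its closest relative is \cite[Lemma 21]{JRT}. The step that appears to be new is to apply it at the first sign change. In Section~\ref{sec: single} we use the nonnegativity of $1*f$, as in \cite{GS,KK}, and we compare the error with a main term depending on $f$, as in \cite{Kuch,KM}.

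\subsection*{Notation}
We write $\Lambda$ and $\mu$ for the von Mangoldt and M\"obius functions, $\gamma$ for Euler's constant, and $*$ for Dirichlet convolution. Constants implied by $\ll$ and $O$ are absolute. We put $\psi(t)=\sum_{d\le t}\Lambda(d)$ and use Chebyshev's bound $\psi(t)\le2t$. Hoeffding's inequality \cite{Hoe} states that, for independent uniform signs $\varepsilon_i$, real numbers $a_i$ and $s>0$,
\begin{equation}\label{eqn: Hoeffding}
\P\Big(\sum_i a_i\varepsilon_i\le -s\Big)\le\exp\Big(-\frac{s^2}{2\sum_i a_i^2}\Big).
\end{equation}

\section{Positivity at every truncation: Proof of Theorem~\ref{thm: all}}

Call an integer $x$ the \emph{first failure} of $f$ if $S(x)\le0$ while $S(t)>0$ for $1\le t<x$. Since $S$ changes only at integers, it is always positive unless $f$ has a first failure. We show that a first failure at $x$ forces the signs $f(p)$ with $x/2<p\le x$ to be biased towards $-1$ (Proposition~\ref{prop: bias}), and that such a bias is very unlikely (Proposition~\ref{prop: rare}). First we dispose of small $x$.

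\begin{proposition}\label{prop: small}
For every completely multiplicative $f$ with values $\pm1$, we have $S(x)>0$ when $1\le x<N_0$.
\end{proposition}

\begin{proof}
For $1\le t<N_0$ we have $T(t)\ge0$ by \cite{BFM}. Also $T(t)\ne0$, since the largest power of $2$ up to $t$ divides just one of the denominators. The multiplicative function $h=f*\mu^2$ satisfies $h(p^k)=f(p)^{k-1}(1+f(p))\ge0$ and $f=h*\lambda$. Hence
\[
S(x)=\sum_{m\le x}\frac{h(m)}m\,T\Big(\frac xm\Big)\ge T(x)>0. \qedhere
\]
\end{proof}

We measure the bias by
\[
Y_x=\sum_{x/2<d\le x}\frac{(1+f(d))\Lambda(d)}{d},
\]
whose typical value is close to $\log2=0.693\ldots$.

\begin{proposition}\label{prop: bias}
If a completely multiplicative $f$ with values $\pm1$ has its first failure at $x\ge10^6$, then $Y_x\le1/2$.
\end{proposition}

\begin{proposition}\label{prop: rare}
For the random completely multiplicative function and $x\ge10^6$,
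\[
\P\Big(Y_x\le\frac12\Big)\le\exp\Big(-\frac{x}{80\log x}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: all}]
The function $\phi(x)=\frac{x}{80\log x}-2\log x$ is increasing for $x\ge10^6$. By the three propositions, the probability that $f$ has a first failure is at most
\[
\sum_{x\ge N_0}\exp\Big(-\frac{x}{80\log x}\Big)=\sum_{x\ge N_0}\frac{e^{-\phi(x)}}{x^2}\le e^{-\phi(N_0)}.
\]
As $N_0>7.2\cdot10^{13}$ and $\log N_0<32$, we have $\phi(N_0)>2.8\cdot10^{10}>10^{10}\log10$.
\end{proof}

\subsection{A first failure forces a bias}
Define the error term in Mertens' formula by
\[
\sum_{d\le t}\frac{\Lambda(d)}d=\log t-\gamma+\Delta(t)\qquad(t\ge1).
\]
We quote an explicit form of the prime number theorem from Johnston, Ramar\'e and Trudgian \cite[Lemmas 10 and 12]{JRT}: one has $|\Delta(t)|\le t^{-1/2}$ for $1\le t\le10^{19}$, $|\Delta(t)|\le1.3/\log^2t$ for $t>1$, and $\int_1^\infty|\Delta(t)|\,dt/t\le0.411$. We need only the weaker consequences
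\begin{equation}\label{eqn: PNT}
|\Delta(t)|\le\max\big(t^{-1/2},10^{-3}\big),\qquad \int_1^\infty|\Delta(t)|\,\frac{dt}t\le0.45.
\end{equation}
The next lemma replaces the integral by a sum.

\begin{lemma}\label{lem: sum}
For every integer $x\ge10^6$,
\[
\sum_{n\le x}\frac{|\Delta(x/n)|}{n}\le\frac12.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn: PNT} we have $|\Delta(x/n)|\le\sqrt n/1000$, so the terms with $n\le100$ contribute at most $0.02$. For $n>100$ and $n-1\le u\le n$,
\[
\Delta(x/n)=\Delta(x/u)+\log\frac nu-\sum_{x/n<d\le x/u}\frac{\Lambda(d)}d,
\]
and therefore
\[
\frac{|\Delta(x/n)|}n\le\frac{|\Delta(x/u)|}u+\frac1{n(n-1)}+\frac{\psi(x/(n-1))-\psi(x/n)}{x}.
\]
Integrate over $u\in[n-1,n]$ and sum over $100<n\le x$. The last two terms telescope, and the total is at most
\[
\int_1^\infty|\Delta(t)|\,\frac{dt}t+\frac1{100}+\frac{\psi(x/100)}x\le0.45+0.01+0.02=0.48. \qedhere
\]
\end{proof}

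\begin{proof}[Proof of Proposition~\ref{prop: bias}]
Changing the order of summation gives
\[
\sum_{d\le x}\frac{\Lambda(d)}d\,S\Big(\frac xd\Big)=\sum_{n\le x}\frac{f(n)}n\Big(\log\frac xn-\gamma+\Delta\Big(\frac xn\Big)\Big).
\]
When we add \eqref{eqn: log}, the terms with $\log n$ cancel, leaving
\begin{equation}\label{eqn: key}
\sum_{d\le x}\frac{(1+f(d))\Lambda(d)}d\,S\Big(\frac xd\Big)=(\log x-\gamma)S(x)+\sum_{n\le x}\frac{f(n)}n\,\Delta\Big(\frac xn\Big).
\end{equation}
Let $x$ be the first failure. Since $\Lambda(1)=0$, every term on the left is nonnegative, and $S(x/d)=1$ for $x/2<d\le x$. So the left side is at least $Y_x$. Since $S(x)\le0$, the right side is at most $1/2$ by Lemma~\ref{lem: sum}.
\end{proof}

\subsection{A bias is rare}

\begin{proof}[Proof of Proposition~\ref{prop: rare}]
Let $d$ run over the prime powers in $(x/2,x]$, and put $a_d=\Lambda(d)/d$. By \eqref{eqn: PNT},
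\[
\sum_d a_d=\log2+\Delta(x)-\Delta(x/2)\in[0.69,\,0.70].
\]
As $a_d\le2(\log x)/x$, it follows that $\sum_da_d^2\le1.4(\log x)/x$.

For $d=p^k$ put $\varepsilon_d=f(p)$, so that $f(d)\ge\varepsilon_d$. No prime has two powers in $(x/2,x]$, so the $\varepsilon_d$ are independent uniform signs. If $Y_x\le1/2$, then $\sum_da_d\varepsilon_d\le-0.19$. By \eqref{eqn: Hoeffding} this has probability at most
\[
\exp\Big(-\frac{0.19^2\,x}{2.8\log x}\Big)\le\exp\Big(-\frac x{80\log x}\Big). \qedhere
\]
\end{proof}

\subsection{A discussion of the numerical inputs}
The proof quotes two computer-assisted results: the value of $N_0$, which is also used in \cite{AX}, and the estimates \eqref{eqn: PNT}, which are not. The latter concern only the distribution of primes. All the remaining arithmetic is displayed above.

The long computation in \cite{BFM} is needed only for the size of the exponent in Theorem~\ref{thm: all}. If one knows just that $T(t)>0$ for $1\le t<10^6$, the same proof bounds the exceptional probability by $e^{-\phi(10^6)}<10^{-300}$, which already implies the theorem of Angelo and Xu.

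\section{Positivity at one large truncation: Proof of Theorem~\ref{thm: single}}\label{sec: single}

Here we cannot assume that the earlier truncations are positive, so we bound the right side of \eqref{eqn: log} in absolute value. Lemma~\ref{lem: upper} handles small $d$ for every $f$, and Lemma~\ref{lem: large d} handles large $d$ with high probability. No explicit estimates are needed.

Put $g=1*f$. Then $g(p^k)=1+f(p)+\dots+f(p)^k\ge0$ and $g(4)\ge1$, so for $x\ge4$,
\[
H:=\sum_{m\le x}\frac{g(m)}m\ge\frac54.
\]

\begin{lemma}\label{lem: upper}
Let $x$ be large and let $f$ be completely multiplicative with values $\pm1$. Then $|S(t)|\ll H/\log x$ for $\sqrt x\le t\le x$.
\end{lemma}

\begin{proof}
We begin with a standard estimate (compare \cite{HR}). Logarithmic differentiation of the Dirichlet series of $g$ gives $g\log=g*((1+f)\Lambda)$. So for $z\le x$,
\begin{equation}\label{eqn: HR}
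\sum_{m\le z}g(m)\log m\le2\sum_{m\le z}g(m)\psi(z/m)\le4zH.
\end{equation}
The prime number theorem gives $|\sum_{k\le v}\mu(k)/k|\ll(\log2v)^{-2}$ for $v\ge1$; see \cite[Section 6.2]{MV}. Since $f=g*\mu$, we obtain
\[
|S(t)|\ll\sum_{m\le t}\frac{g(m)}{m\log^2(2t/m)}.
\]
The terms with $m\le x^{1/4}$ contribute $O(H/\log^2x)$. By \eqref{eqn: HR}, those with $m>x^{1/4}$ and $t/2^{j}<m\le t/2^{j-1}$ contribute $O(H/(j^2\log x))$. Now sum over $j\ge1$.
\end{proof}

\begin{lemma}\label{lem: large d}
Fix $0<c\le1/2$ and put $y=x^c$. For large $x$, with probability at least $1-\exp(-y^{1/3})$,
\[
\Big|\sum_{y<d\le x}\frac{f(d)\Lambda(d)}d\,S\Big(\frac xd\Big)\Big|\ll y^{-1/4}\log x.
\]
\end{lemma}

\begin{proof}
The sum equals
\[
\sum_{n\le x/y}\frac{f(n)}n\sum_{y<d\le x/n}\frac{f(d)\Lambda(d)}d,
\]
so it suffices that every inner sum be $O(y^{-1/4})$. The powers $d=p^k$ with $k\ge2$ contribute at most $y^{-1/4}\sum_p\sum_{k\ge2}p^{-3k/4}\log p\ll y^{-1/4}$ in absolute value. For the primes we apply \eqref{eqn: Hoeffding}, noting that $\sum_{p>y}(\log p)^2/p^2\ll(\log y)^2/y$. The probability that their contribution exceeds $y^{-1/4}$ in absolute value for some $n$ is at most $2x\exp(-c_1\sqrt y/\log^2y)$, with $c_1>0$ absolute. This is less than $\exp(-y^{1/3})$ for large $x$.
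\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: single}]
The elementary bound $|\sum_{k\le v}1/k-\log v-\gamma|\le1/v$, valid for $v\ge1$, gives
\[
H=\sum_{n\le x}\frac{f(n)}n\sum_{k\le x/n}\frac1k\le1+\sum_{n\le x}\frac{f(n)}n\Big(\log\frac xn+\gamma\Big).
\]
By \eqref{eqn: log}, this says that
\[
(\log x+\gamma)S(x)\ge H-1+\sum_{d\le x}\frac{f(d)\Lambda(d)}d\,S\Big(\frac xd\Big).
\]
Let $y=x^c$ with $0<c\le1/2$. Since $\sum_{d\le y}\Lambda(d)/d\ll\log y$, Lemma~\ref{lem: upper} shows that the terms with $d\le y$ contribute $O(cH)$. Fix $c$ so small that this is at most $H/10$ in absolute value. By Lemma~\ref{lem: large d}, with probability at least $1-\exp(-x^{c/3})$ we then have
\[
(\log x+\gamma)S(x)\ge\frac9{10}H-1-O(y^{-1/4}\log x)\ge\frac18-O(y^{-1/4}\log x).
\]
This is positive for large $x$, so the theorem holds with $\beta=c/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} R. Angelo and M. W. Xu, \emph{On a Tur\'an conjecture and random multiplicative functions}, Q. J. Math. \textbf{74} (2023); arXiv:2205.05822.

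\bibitem{BFM} P. Borwein, R. Ferguson and M. J. Mossinghoff, \emph{Sign changes in sums of the Liouville function}, Math. Comp. \textbf{77} (2008), 1681--1694.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Negative values of truncations to $L(1,\chi)$}, in Analytic Number Theory, Clay Math. Proc. \textbf{7}, Amer. Math. Soc., 2007, 141--148.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{On a result of R. R. Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{Has} C. B. Haselgrove, \emph{A disproof of a conjecture of P\'olya}, Mathematika \textbf{5} (1958), 141--145.

\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JRT} D. R. Johnston, O. Ramar\'e and T. Trudgian, \emph{An explicit upper bound for $L(1,\chi)$ when $\chi$ is quadratic}, Res. Number Theory \textbf{9} (2023); arXiv:2303.13785. Lemma numbers refer to the arXiv version.

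\bibitem{KK} B. Kerr and O. Klurman, \emph{How negative can $\sum_{n\le x}\frac{f(n)}{n}$ be?}, arXiv:2211.05540.

\bibitem{KM} O. Klurman and A. P. Mangerel, \emph{A Hal\'asz-type asymptotic formula for logarithmic means and its consequences}, arXiv:2604.06848.

\bibitem{Kuch} P. Kucheriaviy, \emph{Positivity of partial sums of a random multiplicative function and corresponding problems for the Legendre symbol}, arXiv:2510.25691.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Ste} P. J. Stephens, \emph{Optimizing the size of $L(1,\chi)$}, Proc. London Math. Soc. (3) \textbf{24} (1972), 1--14.

\bibitem{turan} P. Tur\'an, \emph{On some approximative Dirichlet-polynomials in the theory of the zeta-function of Riemann}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{24} (1948), no. 17.

\end{thebibliography}
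\end{document}
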